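# Verifications in adjoint natural deduction, without cut elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang, Roshal, Pfenning and Pientka proved that adjoint natural deduction agrees with the adjoint sequent calculus, and that every provable judgment has a verification (a long normal proof). They translate to the sequent calculus, invoke cut elimination and identity expansion, and translate back. We give a short, self-contained proof of the same theorem, for arbitrary modes and all connectives. Verifications are obtained from one definition, one induction on propositions and one induction on derivations. No substitution lemma is needed, and cut elimination and identity expansion follow as consequences.

## 1. Introduction

Adjoint logic [2–5] combines linear, affine, strict and intuitionistic reasoning along a preorder of modes. Jang, Roshal, Pfenning and Pientka [1] gave it a natural deduction system. Their main proof-theoretic result [1, §4] is that this system proves the same judgments as the sequent calculus and that each of these judgments has a verification. That is the theorem proved here. We do not discuss their separate results on an abstract machine and a type checker.

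### The previous proof

To my knowledge, the only previous proof that verifications exist in full adjoint logic is the one in [1]. Besides admissibility of weakening and contraction, it uses:

1. a translation from natural deduction to the sequent calculus;
2. cut elimination, quoted from [3–5], which rests on a nested induction on the cut formula and two derivations;
3. identity expansion, also quoted;
4. a substitution theorem for natural deduction;
5. typed simultaneous substitutions and a splitting lemma for them;
6. a translation back to natural deduction, generalized over such substitutions.

Recent work on ordered adjoint logic [6] likewise uses syntactic cut elimination and substitution.

### What is new

We replace all six steps by Lemmas 1 and 2, which are plain structural inductions and together take about a page. The proof never analyses a pair of derivations and never permutes one rule past another. Two short translations then give the equivalence with the sequent calculus, and with it items 2 and 3. No external result is used. Admissibility of the structural rules is proved in §5.

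We also write the seven connectives in a uniform notation. This notation would shorten the old proof too, but it would remove none of its six steps.

### Credit

The two-lemma plan is that of normalization by evaluation [7] and of Okada's semantic cut elimination [8]. It has been carried out for neighbouring systems, including polarized calculi [9], the Lambek calculus and dual intuitionistic linear logic [10], and intuitionistic modal logics [11]. The proofs in [8–11] use a closure operator, a monad or a cover system. One has to establish its laws and show that the interpretation of each proposition is closed under it.

We avoid that layer by interpreting every proposition through *tests*, as in Krivine's realizability [12], ⊤⊤-lifting [13] and continuation-passing models [14]. The uniform notation is a one-level version of Zeilberger's patterns [15].

The ingredient specific to adjoint logic is that **a proposition of mode $m$ is tested only against goals of mode at most $m$**. With this restriction, the shifts need no cases of their own.

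## 2. The calculi and the theorem

### Modes and propositions

Fix a preorder of modes. Each mode $m$ has a set $\sigma(m)\subseteq\{\mathsf W,\mathsf C\}$, and $n\ge m$ implies $\sigma(n)\supseteq\sigma(m)$. Say that $m$ *allows* $0$ if $\mathsf W\in\sigma(m)$, and *allows* $2$ if $\mathsf C\in\sigma(m)$.

The propositions of mode $m$ are the atoms $P_m$ and the compound propositions in the following tables. A *positive* proposition has a family of *constructors* $\Psi$. A *negative* proposition has a family of *destructors* $\Psi\rhd B$. Here $\Psi$ is a multiset of propositions, and $\cdot$ is the empty multiset. Label sets $L$ may be empty. Atoms count as neither positive nor negative.

| Positive proposition | Constructors |
|---|---|
| $B_m\otimes C_m$ | $(B,C)$ |
| $\mathbf 1_m$ | $(\cdot)$ |
| $\oplus\{\ell:B^\ell_m\}_{\ell\in L}$ | $(B^\ell)$ for each $\ell\in L$ |
| ${\downarrow}^n_m B_n$, where $n\ge m$ | $(B)$ |

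| Negative proposition | Destructors |
|---|---|
| $B_m\multimap C_m$ | $B\rhd C$ |
| $\&\{\ell:B^\ell_m\}_{\ell\in L}$ | $\cdot\rhd B^\ell$ for each $\ell\in L$ |
| ${\uparrow}^m_k B_k$, where $m\ge k$ | $\cdot\rhd B$ |

Write $|A|$ for the mode of $A$. Contexts $\Gamma,\Delta,\Theta,\Psi$ are finite multisets of propositions, and a comma denotes multiset sum. Write $\Gamma\ge m$ if every member of $\Gamma$ has mode at least $m$. By the tables, each constructor $\Psi$ or destructor $\Psi\rhd B$ of $A$ consists of proper subformulas of $A$ and satisfies

$$\Psi\ge|A|\qquad\text{and, for a destructor,}\qquad |A|\ge|B|. \tag{1}$$

A judgment with context $\Gamma$ and conclusion $A$ is *well formed* if $\Gamma\ge|A|$. As in [1], **every judgment in a derivation must be well formed**.

We extend any relation $R$ between contexts and propositions to multisets on the right:

$$\Delta\mathrel R(B_1,\dots,B_j)\quad\text{means}\quad \Delta=\Delta_1,\dots,\Delta_j\ \text{ with }\ \Delta_i\mathrel R B_i\ \text{ for all } i.$$

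For $j=0$ this says that $\Delta$ is empty. For each relation we use, $\Delta\mathrel RB$ implies $\Delta\ge|B|$. Therefore

$$\Delta\mathrel R\Psi\ \text{ and }\ \Psi\ge m\quad\text{imply}\quad\Delta\ge m. \tag{2}$$

### Rules

Each of the judgments $R\in\{\Leftarrow,\Rightarrow,\vdash,\to,\to_0\}$ below has the structural rule

$$\frac{\Gamma,B^j\mathrel R A}{\Gamma,B\mathrel R A}\ \mathsf{str}\qquad\text{if } |B| \text{ allows } j,$$

where $B^j$ denotes $j$ copies of $B$. This is weakening for $j=0$ and contraction for $j=2$. In rules marked $+$ the proposition $A$ is positive, and in rules marked $-$ it is negative.

**Verifications.** A verification is a derivation of $\Gamma\Leftarrow A$ by $\mathsf{str}$ and the following rules, where $P$ is atomic.

$$\frac{}{A\Rightarrow A}\ \mathsf{hyp}\qquad\qquad\frac{\Gamma\Rightarrow P}{\Gamma\Leftarrow P}\ \mathsf{atom}$$

$$\frac{\Gamma\Leftarrow\Psi\ \text{ for some constructor }\Psi\text{ of }A}{\Gamma\Leftarrow A}\ {+}I$$

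$$\frac{\Gamma\Rightarrow A\qquad |A|\ge|C|\qquad \Theta,\Psi\Leftarrow C\ \text{ for all constructors }\Psi\text{ of }A}{\Gamma,\Theta\Leftarrow C}\ {+}E$$

$$\frac{\Gamma,\Psi\Leftarrow B\ \text{ for all destructors }\Psi\rhd B\text{ of }A}{\Gamma\Leftarrow A}\ {-}I$$

$$\frac{\Gamma\Rightarrow A\qquad\Delta\Leftarrow\Psi\qquad\Psi\rhd B\text{ a destructor of }A}{\Gamma,\Delta\Rightarrow B}\ {-}E$$

By (1) and (2), the conclusions of ${+}I$ and ${-}E$ are well formed whenever their premises are.

**Natural deduction.** The judgment $\Gamma\vdash A$ has the same rules with both arrows read as $\vdash$. The rule $\mathsf{atom}$ becomes redundant and is dropped. Equivalently, as in [1], one keeps both arrows and allows passage from either to the other at every proposition.

**Sequent calculus.** The judgment $\Gamma\to A$ has ${+}I$ and ${-}I$, written with $\to$, as its right rules. It also has $\mathsf{str}$ and the following rules.

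$$\frac{}{A\to A}\ \mathsf{id}\qquad\qquad\frac{\Gamma\to A\qquad\Theta,A\to C}{\Gamma,\Theta\to C}\ \mathsf{cut}$$

$$\frac{\Theta,\Psi\to C\ \text{ for all constructors }\Psi\text{ of }A}{\Theta,A\to C}\ {+}L$$

$$\frac{\Delta\to\Psi\qquad\Theta,B\to C\qquad\Psi\rhd B\text{ a destructor of }A}{\Theta,\Delta,A\to C}\ {-}L$$

Write $\Gamma\to_0A$ for derivability without $\mathsf{cut}$ and with $\mathsf{id}$ only at atoms.

Expanding the tables gives the logical rules of [1]. That paper names its hypotheses and builds $\mathsf{str}$ into the other rules. Lemma 3 shows that this makes no difference to derivability.

> **Theorem.** For every preorder of modes with monotone $\sigma$, and all $\Gamma\ge|A|$, the following are equivalent.
>
> (a) $\Gamma\to A$: there is a sequent proof.
>
> (b) $\Gamma\vdash A$: there is a natural deduction.
>
> (c) $\Gamma\Leftarrow A$: there is a verification.
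>
> (d) $\Gamma\to_0A$: there is a cut-free sequent proof with atomic identities.
>
> The same holds for the calculi with implicit structural rules in [1].

## 3. Every provable judgment has a verification

**Definition.** By recursion on $A$ we define the *tests* for $A$ and a relation $\Gamma\Vdash A$. A test for $A$ is a pair $(\Theta,C)$ such that $\Theta\ge|C|$, $|A|\ge|C|$, and the appropriate clause holds.

- If $A$ is atomic: $(\Theta,C)=(\cdot,A)$.
- If $A$ is positive: $\Delta,\Theta\Leftarrow C$ whenever $\Psi$ is a constructor of $A$ and $\Delta\Vdash\Psi$.
- If $A$ is negative: $\Theta=\Delta,\Theta'$, where, for some destructor $\Psi\rhd B$ of $A$, we have $\Delta\Vdash\Psi$ and $(\Theta',C)$ is a test for $B$.

In all three cases,

$$\Gamma\Vdash A\quad\text{means}\quad\Gamma\ge|A|\ \text{ and }\ \Gamma,\Theta\Leftarrow C\ \text{ for every test }(\Theta,C)\text{ for }A.$$

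The recursion is well founded. The arbitrary proposition $C$ enters only through its mode and the already defined judgment $\Leftarrow$.

In the negative clause the mode conditions on a test hold automatically, because $\Delta\ge|A|\ge|B|\ge|C|$ by (1) and (2). So for negative $A$ and $\Gamma\ge|A|$, unfolding the definition gives

$$\Gamma\Vdash A\quad\text{iff}\quad\Gamma,\Delta\Vdash B\ \text{ for all destructors }\Psi\rhd B\text{ of }A\text{ and all }\Delta\Vdash\Psi. \tag{3}$$

**Lemma 1.** *If $\Gamma\Rightarrow A$, then $\Gamma\Vdash A$. If $\Gamma\Vdash A$, then $\Gamma\Leftarrow A$.*

*Proof.* We use induction on $A$. Let $\Psi$ be any multiset of proper subformulas of $A$. The induction hypothesis and $\mathsf{hyp}$ give $\Psi\Vdash\Psi$. The induction hypothesis also shows that $\Delta\Vdash\Psi$ implies $\Delta\Leftarrow\Psi$.

*$A$ atomic.* Here $\Gamma\Vdash A$ says exactly that $\Gamma\Leftarrow A$. This follows from $\Gamma\Rightarrow A$ by $\mathsf{atom}$.

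*$A$ positive.* Suppose $\Gamma\Rightarrow A$, and let $(\Theta,C)$ be a test for $A$. For each constructor $\Psi$ we have $\Psi\Vdash\Psi$, and hence $\Psi,\Theta\Leftarrow C$. Since $\Gamma\ge|A|\ge|C|$ and $\Theta\ge|C|$, rule ${+}E$ gives $\Gamma,\Theta\Leftarrow C$. Thus $\Gamma\Vdash A$.

If $\Delta\Vdash\Psi$ for a constructor $\Psi$, then $\Delta\Leftarrow\Psi$, and so $\Delta\Leftarrow A$ by ${+}I$. Thus $(\cdot,A)$ is a test for $A$, and $\Gamma\Vdash A$ implies $\Gamma\Leftarrow A$.

*$A$ negative.* Suppose $\Gamma\Rightarrow A$. Let $\Psi\rhd B$ be a destructor and let $\Delta\Vdash\Psi$. Then $\Delta\Leftarrow\Psi$, so $\Gamma,\Delta\Rightarrow B$ by ${-}E$, and $\Gamma,\Delta\Vdash B$ by induction. Thus $\Gamma\Vdash A$ by (3).

Suppose $\Gamma\Vdash A$. For each destructor $\Psi\rhd B$, (3) and $\Psi\Vdash\Psi$ give $\Gamma,\Psi\Vdash B$, so $\Gamma,\Psi\Leftarrow B$ by induction. Since $\Gamma\ge|A|$, rule ${-}I$ gives $\Gamma\Leftarrow A$. ∎

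**Lemma 2.** *If $\Gamma\vdash A$ and $\Delta\Vdash\Gamma$, then $\Delta\Vdash A$.*

*Proof.* We use induction on the derivation of $\Gamma\vdash A$. By (2) we have $\Delta\ge|A|$, so only the tests need checking.

A splitting $\Gamma=\Gamma_1,\Gamma_2$ induces a splitting $\Delta=\Delta_1,\Delta_2$ with $\Delta_i\Vdash\Gamma_i$, by the definition of $\Delta\Vdash\Gamma$. We use this notation below. In particular, the induction hypothesis applies componentwise to a premise with a multiset $\Psi$ on the right.

*Case $\mathsf{hyp}$.* The conclusion is the assumption.

*Case ${-}I$.* Let $\Psi\rhd B$ be a destructor of $A$ and let $\Delta'\Vdash\Psi$. Induction on the premise $\Gamma,\Psi\vdash B$ gives $\Delta,\Delta'\Vdash B$. Apply (3).

*Case ${-}E$.* The premises are $\Gamma_1\vdash B$ and $\Gamma_2\vdash\Psi$, where $\Psi\rhd A$ is a destructor of $B$. By induction, $\Delta_1\Vdash B$ and $\Delta_2\Vdash\Psi$. Apply (3).

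*Case ${+}I$.* By induction, $\Delta\Vdash\Psi$ for a constructor $\Psi$ of $A$. So $\Delta,\Theta\Leftarrow C$ for every test $(\Theta,C)$ for $A$, by the definition of a test.

*Case ${+}E$.* The premises are $\Gamma_1\vdash B$, with $|B|\ge|A|$, and $\Gamma_2,\Psi\vdash A$ for every constructor $\Psi$ of $B$. Let $(\Theta,C)$ be a test for $A$. We claim that $((\Delta_2,\Theta),C)$ is a test for $B$.

The mode conditions hold because $|B|\ge|A|\ge|C|$ and $\Delta_2\ge|A|$. If $\Delta'\Vdash\Psi$ for a constructor $\Psi$ of $B$, then $\Delta_2,\Delta'\Vdash A$ by induction, and so $\Delta',\Delta_2,\Theta\Leftarrow C$. This proves the claim. By induction $\Delta_1\Vdash B$, and therefore $\Delta_1,\Delta_2,\Theta\Leftarrow C$.

*Case $\mathsf{str}$.* Here $\Gamma=\Gamma_1,B$ and $\Delta_2\Vdash B$. The premise is $\Gamma_1,B^j\vdash A$, where $|B|$ allows $j$. Let $(\Theta,C)$ be a test for $A$. By induction $\Delta_1,\Delta_2^{\,j}\Vdash A$, so $\Delta_1,\Delta_2^{\,j},\Theta\Leftarrow C$. We have $\Delta_2\ge|B|\ge|A|\ge|C|$. By monotonicity of $\sigma$, we may therefore apply $\mathsf{str}$ to each member of $\Delta_2$. This gives $\Delta_1,\Delta_2,\Theta\Leftarrow C$. ∎

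**Proof that (b) implies (c).** Suppose $\Gamma\vdash A$. By $\mathsf{hyp}$ and Lemma 1, $\Gamma\Vdash\Gamma$. By Lemma 2, $\Gamma\Vdash A$. By Lemma 1, $\Gamma\Leftarrow A$. ∎

## 4. The sequent calculus

Clearly (d) implies (a). Two implications remain.

**Proof that (a) implies (b).** We show that each sequent rule is a derived rule of natural deduction. The right rules, $\mathsf{id}$ and $\mathsf{str}$ are already present.

- For $\mathsf{cut}$, suppose $\Gamma\vdash A$ and $\Theta,A\vdash C$, and put $m=|A|$. Then $m\ge|C|$ by well-formedness. Rule ${+}I$ gives $\Gamma\vdash{\downarrow}^m_mA$, and ${+}E$ gives $\Gamma,\Theta\vdash C$.
- Rule ${+}L$ is ${+}E$ with first premise $A\vdash A$. The condition $|A|\ge|C|$ holds because the conclusion is well formed.
- For ${-}L$, apply ${-}E$ to $A\vdash A$ and $\Delta\vdash\Psi$ to get $A,\Delta\vdash B$. Then cut with $\Theta,B\vdash C$. ∎

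**Proof that (c) implies (d).** This is the usual translation, as in [1]. We prove two statements by simultaneous induction on derivations.

1. If $\Gamma\Leftarrow A$, then $\Gamma\to_0A$.
2. If $\Gamma\Rightarrow A$, then for all $\Theta$ and $C$, $\ \Theta,A\to_0C$ implies $\Theta,\Gamma\to_0C$.

In statement 2 the resulting sequent is well formed, since $\Gamma\ge|A|\ge|C|$.

The case $\mathsf{hyp}$ is trivial. For ${+}I$, ${-}I$ and $\mathsf{str}$, apply the induction hypothesis and then the same rule. The other cases are as follows.

- For $\mathsf{atom}$, apply statement 2 for the premise to the atomic identity $P\to_0P$.
- For ${+}E$, statement 1 gives $\Theta,\Psi\to_0C$ for every constructor $\Psi$. Since $|A|\ge|C|$, rule ${+}L$ gives $\Theta,A\to_0C$. Apply statement 2 for the premise $\Gamma\Rightarrow A$.
- For ${-}E$, we are given $\Theta,B\to_0C$, and statement 1 gives $\Delta\to_0\Psi$. Since $\Delta\ge|A|\ge|B|\ge|C|$, rule ${-}L$ gives $\Theta,\Delta,A\to_0C$. Apply statement 2 for the premise $\Gamma\Rightarrow A$. ∎

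## 5. Implicit structural rules

It remains to transfer the theorem to the exact formulation of [1]. There a context is a set of hypotheses $x:B$ with distinct names. The *merge* $\Gamma;\Delta$ is the union of two such contexts. It is defined when each shared name has the same proposition on both sides and the mode of that proposition admits contraction.

The *implicit* calculi of [1] differ from those of §2 in three ways.

- There is no rule $\mathsf{str}$.
- Contexts combined in a conclusion are merged, including the contexts $\Delta_i$ of a premise with $\Psi$ on the right. Hypotheses added in a premise receive fresh names.
- In $\mathsf{hyp}$, $\mathsf{id}$, the elimination rule for $\uparrow$, and the introduction and right rules for $\mathbf 1$ and $\downarrow$, the context of the conclusion is also merged with an arbitrary context $\Delta_{\mathsf W}$ whose modes admit weakening.

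Apart from $|A|\ge|C|$ in ${+}E$, the mode conditions printed in the rules of [1] just say that the premises are well formed. Proof terms merely record the rules used, so we omit them.

**Lemma 3.** *In each of the four calculi, a judgment is derivable in the implicit form if and only if, with names erased, it is derivable in the form of §2.*

*Proof.* With names erased, an implicit rule is the corresponding rule of §2 followed by instances of $\mathsf{str}$. This proves one direction.

For the converse, note that implicit derivability is invariant under bijective renaming. So every rule of §2 other than $\mathsf{str}$ can be read as an implicit rule, by taking the merged contexts disjoint and $\Delta_{\mathsf W}$ empty. It remains to show that the implicit calculi admit contraction and weakening.

*Contraction.* Suppose the final context contains $x:B$ and $y:B$, with $\mathsf C\in\sigma(|B|)$. Choose all fresh names in the derivation different from $x$ and $y$, and then replace $y$ by $x$ throughout. This commutes with unions and preserves all mode conditions. Every merge stays defined, since the only hypothesis that can become newly shared is $x:B$. So the result is a derivation.

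*Weakening.* Let the conclusion be $A$, let $|B|\ge|A|$ and $\mathsf W\in\sigma(|B|)$, and let $x$ be new. We add $x:B$ by induction on the derivation, according to its last rule.

- If the rule has a context $\Delta_{\mathsf W}$, add it there.
- For ${+}E$, ${+}L$, ${-}L$ and $\mathsf{cut}$, add it to $\Theta$.
- For ${-}I$, add it to $\Gamma$.
- For the remaining rules ($\mathsf{atom}$, introduction of $\otimes$ and $\oplus$, elimination of $\multimap$ and $\&$), add it to the first premise.

Each affected premise concludes a proposition of mode at most $|A|$, so the induction hypothesis applies to it. ∎

This completes the proof of the theorem.

The translation theorems in [1, §4] are stated with strengthened induction hypotheses, and those forms follow at once. The first says that a sequent proof of $B_1,\dots,B_j\to A$ and a substitution, that is, deductions $\Delta_i\vdash B_i$, yield $\Delta_1;\dots;\Delta_j\vdash A$. The second says that $\Delta\vdash A$ and $\Theta,A\to C$ yield $\Delta;\Theta\to C$. For both, use the equivalence of (a) and (b), apply $\mathsf{cut}$, and contract the shared hypotheses.

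## 6. Remarks

**The mode restriction on tests is necessary.** Take two modes $\mathsf U>\mathsf L$, let $\mathbf 0$ be the empty sum at mode $\mathsf L$, and let $\Gamma={\uparrow}^{\mathsf U}_{\mathsf L}\mathbf 0$. Then $\Gamma\Rightarrow\mathbf 0$. But $\Gamma\Leftarrow P_{\mathsf U}$ is not derivable, because $\mathbf 0$ cannot be eliminated into mode $\mathsf U$. Without the condition $|A|\ge|C|$, the pair $(\cdot,P_{\mathsf U})$ would be a test for $\mathbf 0$, and Lemma 1 would fail.

**A direct algorithm.** The conclusion of [1] asks for a direct algorithm that converts a natural deduction into a verification. For finite label sets, §3 gives one. Represent evidence for $\Gamma\Vdash A$ as a function that takes a test, with evidence that it is a test, and returns a verification. Lemma 1 is then a pair of functions defined by structural recursion on $A$, and Lemma 2 is an evaluator defined by structural recursion on the deduction. Their composite returns a verification without building a sequent proof. Like the proof in [1], ours produces a verification of the same proposition from the same hypotheses, in general with a different proof term. We make no claim about an equational theory of proof terms.
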